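\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title[A short proof of the large clique theorem]{A short proof of the large clique theorem for extremal incidence configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
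\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Orponen and Yi proved that if a Katz-Tao $(\delta,s)$-set of points and a Katz-Tao $(\delta,t)$-set of lines, $s,t \in (0,1]$, have nearly as many incidences as possible, then they contain a clique with about $\delta^{-s^{2}/(s+t)}$ points and $\delta^{-t^{2}/(s+t)}$ lines. We prove this by counting short walks in the incidence graph. The proof uses no Furstenberg set estimate, projection theorem or multiscale decomposition: the only results quoted are the Ruzsa triangle inequality, the Pl\"unnecke-Ruzsa inequality and the Balog-Szemer\'edi-Gowers theorem. It also shows that the losses in the conclusion are polynomial in the losses in the hypotheses.
\end{abstract}

\maketitle

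\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the structure of sets of points and lines in the plane which have very many incidences at a small scale $\delta$. Let $\cA(2)$ be the set of affine lines in $\R^{2}$. Each line can be written as $L + a$, where $L$ is a line through the origin and $a \in L^{\perp}$. The distance from $L + a$ to $L' + a'$ is $\|\pi_{L} - \pi_{L'}\| + |a - a'|$, where $\pi_{L}$ is the orthogonal projection to $L$. We give $\R^{2} \times \cA(2)$ the maximum metric. In any of these spaces, $|X|_{\delta}$ is the least number of $\delta$-balls needed to cover $X$. For $P \subset \R^{2}$ and $\cL \subset \cA(2)$, put
\[ \cI(P,\cL) := \{(p,\ell) \in P \times \cL : p \in \ell\}. \]

\begin{definition}
A set $X$ of points or lines is a \emph{Katz-Tao $(\delta,s,K)$-set} if $|X \cap B|_{\delta} \leq K(r/\delta)^{s}$ for every ball $B$ of radius $r \in [\delta,1]$. A product $P \times \cL$ is a \emph{$(\delta,\theta)$-clique} if $|\cI(P,\cL)|_{\delta} \geq \theta|P|_{\delta}|\cL|_{\delta}$.
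\end{definition}

Let $s,t \in (0,1]$. Fu and Ren \cite{FR} showed that, for Katz-Tao sets $P \subset [0,1]^{2}$ and $\cL$ with exponents $s$ and $t$, the largest possible value of $|\cI(P,\cL)|_{\delta}$ is roughly $\delta^{-f(s,t)}$, where
\[ f(s,t) := \frac{s^{2} + st + t^{2}}{s + t}. \]
Their examples are unions of cliques. Orponen and Yi \cite{OY} proved that such cliques are present in every near-extremal example.

\begin{thm}[Orponen-Yi]\label{t:OY}
Given $s,t,u \in (0,1]$, there are $\epsilon,\delta_{0} > 0$ with the following property. Suppose that $\delta \in (0,\delta_{0}]$, that $P \subset [0,1]^{2}$ is a Katz-Tao $(\delta,s,\delta^{-\epsilon})$-set, that $\cL \subset \cA(2)$ is a Katz-Tao $(\delta,t,\delta^{-\epsilon})$-set, and that $|\cI(P,\cL)|_{\delta} \geq \delta^{\epsilon - f(s,t)}$. Then $P \times \cL$ contains a $(\delta,\delta^{u})$-clique $P' \times \cL'$ with $|P'|_{\delta} \geq \delta^{u - s^{2}/(s+t)}$ and $|\cL'|_{\delta} \geq \delta^{u - t^{2}/(s+t)}$.
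\end{thm}

Our aim is to give a short and elementary proof. It yields the following more precise statement at no extra cost.

\begin{thm}\label{main}
Given $s,t \in (0,1]$, there is $C = C(s,t) \geq 1$ with the following property. Let $\delta \in (0,\tfrac{1}{2}]$ and $K \geq \log_{2}(2/\delta)$. Suppose that $P \subset [0,1]^{2}$ is a Katz-Tao $(\delta,s,K)$-set, that $\cL \subset \cA(2)$ is a Katz-Tao $(\delta,t,K)$-set, and that
\[ |\cI(P,\cL)|_{\delta} \geq K^{-1}\delta^{-f(s,t)}. \]
Then $P \times \cL$ contains a $(\delta,K^{-C})$-clique $P' \times \cL'$ with
\[ |P'|_{\delta} \geq K^{-C}\delta^{-s^{2}/(s+t)} \quad \text{and} \quad |\cL'|_{\delta} \geq K^{-C}\delta^{-t^{2}/(s+t)}. \]
\end{thm}

Theorem \ref{t:OY} follows by taking $\epsilon = u/C$ and $K = \delta^{-\epsilon}$. Thus $\epsilon$ may be linear in $u$, whereas the argument for $s = t$ in \cite{OY} takes $\epsilon$ exponentially small in $1/u$.

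\begin{remark}
Some sum-product argument has to appear when $s = t$. Informally, the reason is this. Let $\sigma = s/2$, let $A \subset [0,\tfrac{1}{2}]$ have $|A|_{\delta} \approx \delta^{-\sigma}$, and suppose that both $A$ and $AA + A$ are Katz-Tao sets with exponent $\sigma$. Then $A \times (AA + A)$ and the lines $y = ax + b$ with $a,b \in A$ form an extremal configuration. A large clique would contain two lines at an angle $\gtrapprox \delta^{1/2}$ with $\gtrapprox \delta^{-\sigma}$ points in common at scale $\delta$, but here such lines share only $\lessapprox \delta^{-\sigma/2}$ points. So Theorem \ref{t:OY} implies that $A$ cannot exist, which is a form of Bourgain's discretised ring theorem \cite{B03}.
\end{remark}

\subsection{Related work}
The only earlier proof of Theorem \ref{t:OY} that we know is the original one. It uses the Fu-Ren bound, a decomposition into uniform sets, and an analysis of branching functions which finds a non-concentrated piece of $P$ on each line. For $s = t$, these pieces are fed into a quantitative Furstenberg set estimate of Orponen and Shmerkin, quoted in \cite{OY} as \cite[Theorem 5.61]{OS1}. That estimate rests on the sticky case of the Furstenberg set conjecture. Its sharp form is derived in \cite{OS2} from the theorem of Ren and Wang \cite{RW}. None of these tools is used below. From \cite{OY} we keep the plan of showing that the points on a typical line cluster at scale $\delta^{t/(s+t)}$.

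The main new step is the count \eqref{e:key}. For $s = t$, it shows that after a single round of dyadic pigeonholing on each side of the incidence graph, the points on a line and the lines through a point cluster at the same scale, and are $(s/2)$-dimensional below that scale. The pieces found in \cite{OY} are only known to have a small dimension, comparable to the loss incurred in finding them, and this is why a strong Furstenberg estimate is needed there. With the exponent $s/2$ available, a basic sum-product statement, Proposition \ref{p:sp}, is enough.

The other ideas are known. Passing from incidences to sums and products by sending a line to infinity goes back to Katz and Tao \cite{KT} and to Bourgain, Katz and Tao \cite{BKT}. Proposition \ref{p:sp} is essentially a special case of Bourgain's projection theorem \cite{B10}, of which O'Regan, Shmerkin and Wang \cite{ORSW} have given a simple proof. We prove the special case in full, so that no difficulty is left inside a citation. For this we combine Bourgain's way of applying the Balog-Szemer\'edi-Gowers theorem to many dilates at once \cite{B09} with a compressed form of the ratio set argument of Guth, Katz and Zahl \cite{GKZ}, who in turn follow Garaev \cite{G}.

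\subsection{Outline of the paper}
Section \ref{s:prelim} restates the problem for a bipartite graph and gives a criterion for finding a clique. Theorem \ref{main} is proved in Section \ref{s:main}. The case $s \neq t$ takes a few lines and can be read first. Section \ref{s:sp} proves Proposition \ref{p:sp}, which is needed only for $s = t$.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
The symbols $\lesssim$, $\sim$ and $O(\cdot)$ hide constants depending only on the exponents $s,t$ (or $\sigma$, in Section \ref{s:sp}). We write $A \lessapprox B$ if $A \leq K^{C}B$ for such a constant $C$, and $A \approx B$ if $A \lessapprox B \lessapprox A$. In the setting of Theorem \ref{main}, this absorbs both constants and powers of $\log(1/\delta)$. A \emph{small $\kappa \approx 1$} means $\kappa = K^{-C}$, with $C$ large in terms of the constants which have already appeared. The cardinality of a finite set $X$ is $|X|$, and the length of an interval $I$ is $|I|$. We abbreviate
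\[ \Delta := \delta^{t/(s+t)}, \qquad m := \delta^{-s^{2}/(s+t)} = (\Delta/\delta)^{s}, \qquad n := \delta^{-t^{2}/(s+t)} = \Delta^{-t}. \]
Then $\delta^{-f(s,t)} = n\delta^{-s} = m\delta^{-t}$.

\subsection{Point-line duality and the incidence graph}\label{s:graph}
Let $P,\cL$ be as in Theorem \ref{main}. Discard the lines which miss $[0,1]^{2}$. After exchanging the coordinates if necessary, and losing at most half of $|\cI(P,\cL)|_{\delta}$, we may assume that every line of $\cL$ has the form $y = ax - b$ with $|a| \leq 1$ and $|b| \leq 2$. On such lines the parameter $(a,b)$ is a bi-Lipschitz coordinate.

Let $\cP$ be the family of squares of the $\delta$-grid which meet $P$. Let $\cT$ be the family of those which contain the parameter of a line in $\cL$; we call these \emph{tubes}. We identify squares with their lower left corners, and write $p = (x_{p},y_{p})$ and $T = (a_{T},b_{T})$. Join $p \in \cP$ to $T \in \cT$ if some point of $P$ in $p$ lies on some line of $\cL$ with parameter in $T$. This bipartite graph has $\gtrapprox \delta^{-f(s,t)}$ edges, its vertices lie in $\delta\Z^{2} \cap [-3,3]^{2}$, and
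\begin{gather}
|\cP \cap B| \lessapprox (R/\delta)^{s}, \quad |\cT \cap B| \lessapprox (R/\delta)^{t} \quad \text{for all discs $B$ of radius } R \geq \delta, \label{e:KT}\\
y_{p} + b_{T} = a_{T}x_{p} + O(\delta) \quad \text{for all edges } (p,T). \label{e:inc}
\end{gather}
Given $\cP' \subset \cP$ and $\cT' \subset \cT$, let $P'$ and $\cL'$ be the parts of $P$ and $\cL$ which they cover. Then $|P'|_{\delta} \sim |\cP'|$ and $|\cL'|_{\delta} \sim |\cT'|$, while $|\cI(P',\cL')|_{\delta}$ is comparable to the number $e(\cP',\cT')$ of edges between $\cP'$ and $\cT'$. Our task is therefore to find $\cP',\cT'$ with
\begin{equation}\label{e:goal}
|\cP'| \gtrapprox m, \qquad |\cT'| \gtrapprox n, \qquad e(\cP',\cT') \gtrapprox |\cP'||\cT'|.
\end{equation}
We will use only the properties of the graph just listed. Both these and the goal \eqref{e:goal} are symmetric under the exchange of $(\cP,s,m)$ and $(\cT,t,n)$. We call this \emph{duality}.

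Let $\cN(v)$ be the set of neighbours of a vertex $v$, and put $d(v,v') := |v - v'| + \delta$. If $p,p'$ have a common neighbour, and likewise $T,T'$, then \eqref{e:inc} gives
\begin{equation}\label{e:first}
d(p,p') \sim |x_{p} - x_{p'}| + \delta \quad \text{and} \quad d(T,T') \sim |a_{T} - a_{T'}| + \delta.
\end{equation}
If $T,T' \in \cN(p) \cap \cN(p')$, the alternating sum of four instances of \eqref{e:inc} gives $|a_{T} - a_{T'}||x_{p} - x_{p'}| \lesssim \delta$, and hence $d(T,T')\,d(p,p') \lesssim \delta$. By \eqref{e:KT}, it follows that for all $p,p' \in \cP$ and $T,T' \in \cT$,
\begin{equation}\label{e:codeg}
|\cN(p) \cap \cN(p')| \lessapprox d(p,p')^{-t} \quad \text{and} \quad |\cN(T) \cap \cN(T')| \lessapprox d(T,T')^{-s}.
\end{equation}
A \emph{walk} is a sequence of vertices, repetitions allowed, in which consecutive vertices are adjacent. Combining \eqref{e:KT} and \eqref{e:codeg}, we get for each fixed $p \in \cP$ and $R \geq \delta$
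\begin{equation}\label{e:walks}
|\{\text{walks } (p,T,p') : R \leq d(p,p') \leq 2R\}| \lessapprox (R/\delta)^{s}R^{-t} = mn\,(\Delta/R)^{t-s}.
\end{equation}

\subsection{A criterion for cliques}
We will delete edges several times. Neighbours and walks always refer to the current graph, and isolated vertices are discarded. The estimates \eqref{e:KT}, \eqref{e:inc} and \eqref{e:first}--\eqref{e:walks} survive such deletions.

Call a subgraph \emph{pruned} if it has $\gtrapprox \delta^{-f(s,t)}$ edges, and its vertices satisfy $|\cN(p)| \gtrapprox n$ and $|\cN(T)| \gtrapprox m$. Every subgraph with $e \gtrapprox \delta^{-f(s,t)}$ edges contains a pruned one. Indeed, fix the thresholds $e/(4|\cP|) \gtrapprox n$ for points and $e/(4|\cT|) \gtrapprox m$ for tubes, and keep removing vertices whose degree is below the threshold. At most $e/2$ edges are lost.

\begin{lemma}\label{l:clique}
Suppose that a pruned subgraph has a vertex $p \in \cP$ such that at least half of the walks $(p,T,p')$ satisfy $d(p,p') \leq R$, where $R \lessapprox \Delta$. Then there are $\cP',\cT'$ satisfying \eqref{e:goal}.
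\end{lemma}

\begin{proof}
Take $\cT' := \cN(p)$ and $\cP' := \{p' \in \cP : d(p,p') \leq R\}$. Then $|\cT'| \gtrapprox n$, and $|\cP'| \lessapprox m$ by \eqref{e:KT}. There are $\gtrapprox m|\cT'|$ walks $(p,T,p')$, so $e(\cP',\cT') \gtrapprox m|\cT'|$. This implies both $|\cP'| \gtrapprox m$ and $e(\cP',\cT') \gtrapprox |\cP'||\cT'|$.
\end{proof}

\subsection{A sum-product estimate}
The next statement says that dense subsets of a product of two $\sigma$-dimensional sets cannot have $\sigma$-dimensional projections in a $\sigma$-dimensional set of directions. It is proved in Section \ref{s:sp}.

\begin{proposition}\label{p:sp}
Let $\sigma \in (0,1)$, $\rho \in (0,1]$ and $K \geq 2$. Let $A_{1},A_{2} \subset [-K,K]$, and let $\gamma$ be a finitely supported probability measure on $\{c \in \R : K^{-1} \leq |c| \leq K\}$. Assume that
\[ |A_{j} \cap I|_{\rho} \leq K(|I|/\rho)^{\sigma} \quad \text{and} \quad \gamma(I) \leq K|I|^{\sigma} \]
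for $j = 1,2$ and all intervals $I$ with $|I| \geq \rho$. Assume also that for each $c \in \spt \gamma$ there is a set $G_{c} \subset A_{1} \times A_{2}$ with
\[ |G_{c}|_{\rho} \geq K^{-1}\rho^{-2\sigma} \quad \text{and} \quad |\{\alpha - c\beta : (\alpha,\beta) \in G_{c}\}|_{\rho} \leq K\rho^{-\sigma}. \]
Then $\rho \geq K^{-C}$, where $C$ depends only on $\sigma$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{s:main}

In all cases, we start by passing to a pruned subgraph.

\subsection{Case $s = t$}
Put $\sigma := s/2$, so that $m = n = \delta^{-\sigma}$ and $\Delta = \delta^{1/2}$. By \eqref{e:KT}, a disc of radius $R \geq \delta$ contains $\lessapprox n^{2}R^{s}$ vertices. Summing \eqref{e:walks} over dyadic $R$ shows that $\lessapprox n^{2}$ walks $(p,T,p')$ start from any given $p$. Since there are $\gtrapprox n|\cN(p)|$ such walks, $|\cN(p)| \lessapprox n$. Dually, $|\cN(T)| \lessapprox n$. So in this graph, and in any pruned subgraph of it, all degrees are $\approx n$, and there are $\approx n^{3}$ edges and $\approx n^{4}$ walks of each of the types $(p,T,p')$ and $(T,p,T')$.

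\subsection*{Step 1. Finding the scale $r$}
We claim that there are a number $0 < r \lessapprox 1$ and a pruned subgraph in which
\begin{gather}
|\{w' \in \cN(v) : d(w,w') \leq R\}| \lessapprox n(R/r)^{\sigma} \quad \text{for all } w \in \cN(v), \ R > 0, \label{e:R1}\\
\sum_{\text{walks } (w,v,w')} d(w,w')^{s} \lessapprox r^{s}n^{4}. \label{e:R2}
\end{gather}
In both estimates, $v$ ranges over the points and the tubes.

For each edge $(p,T)$, consider the grid squares $Q \ni p$ of side $R \in \{\delta,2\delta,4\delta,\ldots\} \cap (0,1]$, and select one which maximises $|\cN(T) \cap Q|/R^{\sigma}$. By pigeonholing, there are $R_{1}$ and $k$ such that, for $\gtrapprox n^{3}$ edges, the selected square has side $R_{1}$ and $k \leq |\cN(T) \cap Q| < 2k$. Delete all the other edges, and define $r_{1}$ by
\[ k = n(R_{1}/r_{1})^{\sigma}. \]
If a grid square of side $R$, with $R$ as above, contains a remaining neighbour of $T$, then by maximality it contains at most $2k(R/R_{1})^{\sigma} = 2n(R/r_{1})^{\sigma}$ of them. Covering a disc by $O(1)$ such squares gives \eqref{e:R1} for $v \in \cT$, with $r_{1}$ in place of $r$. (For $R < \delta$ the set in \eqref{e:R1} is empty.)

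For a grid square $Q$ of side $R_{1}$, let $\cT_{Q}$ consist of the tubes which still have a neighbour in $Q$. Before the deletion each of them had at least $k$ neighbours in $Q$, and all degrees were $\lessapprox n$. Hence $|\cT_{Q}| \lessapprox (n/k)|\cP \cap Q|$. Using \eqref{e:codeg}, and then $|\cP \cap Q| \lessapprox n^{2}R_{1}^{s}$ and $|\cP| \lessapprox n^{2}$, we find
\begin{equation}\label{e:key}
\begin{split}
\sum_{\text{walks } (T,p,T')} d(T,T')^{s} &\leq \sum_{Q} \sum_{T,T' \in \cT_{Q}} d(T,T')^{s}\,|\cN(T) \cap \cN(T')| \\
&\lessapprox \sum_{Q} |\cT_{Q}|^{2} \lessapprox \Big(\frac{r_{1}}{R_{1}}\Big)^{s} \sum_{Q} |\cP \cap Q|^{2} \lessapprox r_{1}^{s}n^{4}.
\end{split}
\end{equation}

No lower bound on degrees was used here. So we may apply the dual procedure to the remaining graph, which produces a number $r_{2}$, and then prune. All the upper bounds obtained survive the deletions. In particular, \eqref{e:R1} holds for $v \in \cP$ with $r_{2}$ in place of $r$, so only $\lessapprox \kappa^{\sigma}n^{4}$ walks $(T,p,T')$ have $d(T,T') \leq \kappa r_{2}$. Taking a small $\kappa \approx 1$, we see that $\gtrapprox n^{4}$ walks have $d(T,T') \gtrapprox r_{2}$. Thus $r_{2} \lessapprox 1$, and \eqref{e:key} gives $r_{2} \lessapprox r_{1}$. Dually, $r_{1} \lessapprox r_{2}$. The claim follows with $r := r_{1}$.

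\subsection*{Step 2. Proof that $r \lessapprox \delta^{1/2}$}
Put
\[ \rho := \delta/r^{2}, \qquad \text{so that} \qquad nr^{s} = \rho^{-\sigma}. \]
We will use Proposition \ref{p:sp} to show that $\rho \gtrapprox 1$. We may assume that $\rho \leq K^{-C}$ for a large constant $C$. Since $\delta = \rho r^{2} \lessapprox \rho r$, errors $O(\delta)$ are then negligible next to the quantities of size $\approx r$ or $\approx r^{2}$ below.

\smallskip
\noindent\emph{Choosing a base tube.} By \eqref{e:R1} and \eqref{e:R2}, all but $\lessapprox \kappa^{\sigma}n^{4}$ walks $(w,v,w')$ satisfy $\kappa r \leq d(w,w') \leq r/\kappa$. All degrees are $\approx n$. So, taking a small $\kappa \approx 1$, at least half of the $\approx n^{6}$ walks $(q_{0},T_{0},q,T,p)$ satisfy
\[ d(q_{0},q) \approx d(T_{0},T) \approx d(q,p) \approx r. \]
Fix an edge $(q_{0},T_{0})$ for which the set $\cW$ of such continuations $(q,T,p)$ has $|\cW| \gtrapprox n^{3}$. Write $T_{0} = (a_{0},b_{0})$. All the points $q,p$ which occur in $\cW$ lie within $\lessapprox r$ of $q_{0}$. In particular, the set $\cP_{0}$ of endpoints $p$ has $|\cP_{0}| \lessapprox n^{2}r^{s}$.

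For $q \in \cN(T_{0})$, let $\cP_{q}$ be the set of $p \in \cP_{0}$ for which the number of tubes $T$ with $(q,T,p) \in \cW$ is at least
\[ \frac{|\cW|}{2|\cN(T_{0})||\cP_{0}|} \gtrapprox r^{-s}. \]
The pairs $(q,p)$ with $p \in \cP_{q}$ account for at least half of $\cW$. By \eqref{e:codeg}, each pair accounts for $\lessapprox r^{-s}$ elements. Therefore
\begin{equation}\label{e:rich}
\sum_{q \in \cN(T_{0})} |\cP_{q}| \gtrapprox n^{3}r^{s}.
\end{equation}

\smallskip
\noindent\emph{The projection of $\cP_{q}$ from $q$ is small.} Let $H(p) := y_{p} + b_{0} - a_{0}x_{p}$ be the height of $p$ above $T_{0}$. If $(q,T,p) \in \cW$, then $|a_{T} - a_{0}| \approx |x_{p} - x_{q}| \approx r$ by \eqref{e:first}, while \eqref{e:inc} gives
\[ H(p) = (a_{T} - a_{0})(x_{p} - x_{q}) + O(\delta). \]
Hence $|H| \approx r^{2}$ on $\cP_{0}$, and the function
\[ \pi_{q}(p) := \frac{r(x_{p} - x_{q})}{H(p)}, \qquad p \in \cP_{0}, \]
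satisfies $|\pi_{q}(p) - r/(a_{T} - a_{0})| \lessapprox \rho$ and $|\pi_{q}(p)| \approx 1$ whenever $(q,T,p) \in \cW$. We claim that
\begin{equation}\label{e:proj}
|\pi_{q}(\cP_{q}) \cap I|_{\rho} \lessapprox (|I|/\rho)^{\sigma} \quad \text{for all intervals $I$ with } |I| \geq \rho.
\end{equation}
Take $j$ values in $\pi_{q}(\cP_{q}) \cap I$ which are $\rho$-separated. Each value is within $\lessapprox \rho$ of $r/(a_{T} - a_{0})$ for $\gtrapprox r^{-s}$ tubes $T \in \cN(q)$ with $|a_{T} - a_{0}| \approx r$, and one tube serves $\lessapprox 1$ values. The slopes of all these tubes differ by $\lessapprox r|I|$. By \eqref{e:first} and \eqref{e:R1}, there are $\lessapprox n|I|^{\sigma}$ such tubes. Thus $j \lessapprox nr^{s}|I|^{\sigma}$, which is \eqref{e:proj}.

\smallskip
\noindent\emph{Comparing three projections.} By H\"older's inequality and \eqref{e:rich},
\[ \sum_{q_{1},q_{2},q \in \cN(T_{0})} |\cP_{q_{1}} \cap \cP_{q_{2}} \cap \cP_{q}| \geq \frac{1}{|\cP_{0}|^{2}}\Big(\sum_{q} |\cP_{q}|\Big)^{3} \gtrapprox n^{3} \cdot n^{2}r^{s}. \]
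The sum has $\lessapprox n^{3}$ terms, each $\lessapprox n^{2}r^{s}$, so $\gtrapprox n^{3}$ terms are $\gtrapprox n^{2}r^{s}$. By \eqref{e:R1}, only $\lessapprox \kappa^{\sigma}n^{3}$ triples have two entries with $d \leq \kappa r$. Discard these, for a small $\kappa \approx 1$. We can then fix $q_{1},q_{2}$, with first coordinates $x_{1},x_{2}$, and a set $\cQ \subset \cN(T_{0})$ with $|\cQ| \gtrapprox n$, such that for all $q \in \cQ$,
\begin{equation}\label{e:triple}
|\cP_{q_{1}} \cap \cP_{q_{2}} \cap \cP_{q}| \gtrapprox n^{2}r^{s} \quad \text{and} \quad |x_{1} - x_{2}| \approx |x_{q} - x_{1}| \approx |x_{q} - x_{2}| \approx r.
\end{equation}
Let $A_{j} := \pi_{q_{j}}(\cP_{q_{j}})$, and for $q \in \cQ$ define
\[ c_{q} := \frac{x_{q} - x_{1}}{x_{q} - x_{2}}, \qquad G_{q} := \{(\pi_{q_{1}}(p),\pi_{q_{2}}(p)) : p \in \cP_{q_{1}} \cap \cP_{q_{2}} \cap \cP_{q}\} \subset A_{1} \times A_{2}. \]
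Let $\gamma$ be the distribution of $c_{q}$ when $q$ is uniform in $\cQ$. We check the hypotheses of Proposition \ref{p:sp}, with a power of $K$ in place of $K$.
\begin{itemize}
\item The sets $A_{j}$ consist of numbers of size $\approx 1$, and satisfy \eqref{e:proj}.
\item By \eqref{e:triple}, $|c_{q}| \approx 1$ and $|c_{q} - c_{q'}| \approx |x_{q} - x_{q'}|/r$. So \eqref{e:first} and \eqref{e:R1}, with $v = T_{0}$, give $\gamma(I) \lessapprox |I|^{\sigma}$ for $|I| \geq \rho$.
\item We have $|\{\alpha - c_{q}\beta : (\alpha,\beta) \in G_{q}\}|_{\rho} \lessapprox \rho^{-\sigma}$ by \eqref{e:proj}, \eqref{e:triple} and the identity
\[ \pi_{q_{1}} - c_{q}\pi_{q_{2}} = \frac{x_{1} - x_{2}}{x_{q} - x_{2}}\,\pi_{q}. \]
\item A point $p$ is recovered from its image $(\alpha,\beta) \in G_{q}$ by the formulae
\[ H(p) = \frac{r(x_{2} - x_{1})}{\alpha - \beta}, \qquad x_{p} = x_{1} + \frac{\alpha(x_{2} - x_{1})}{\alpha - \beta}. \]
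Here $|\alpha| \approx 1$, and $|\alpha - \beta| \approx 1$ by the first formula. So the points $p$ whose images lie in a given $\rho$-disc form a set of diameter $\lessapprox \rho r = \delta/r$. By \eqref{e:KT} there are $\lessapprox r^{-s}$ of them. Hence $|G_{q}|_{\rho} \gtrapprox n^{2}r^{2s} = \rho^{-2\sigma}$.
\end{itemize}
Since $\sigma \leq \tfrac{1}{2}$, the proposition applies, and gives $\rho \gtrapprox 1$.

\subsection*{Step 3. Finding the clique}
By \eqref{e:R2}, there is $p \in \cP$ such that the average of $d(p,p')^{s}$ over the walks $(p,T,p')$ is $\lessapprox r^{s}$. By Markov's inequality and Step 2, at least half of these walks have $d(p,p') \lessapprox r \lessapprox \Delta$. Lemma \ref{l:clique} completes the proof for $s = t$.

\subsection{Case $s \neq t$}
By duality we may assume $s < t$. Take any vertex $p \in \cP$ of the pruned graph. There are $\gtrapprox mn$ walks $(p,T,p')$. Summing the geometric series in \eqref{e:walks}, only $\lessapprox \kappa^{t-s}mn$ of them have $d(p,p') \geq \Delta/\kappa$. For a small $\kappa \approx 1$ this is less than half, and Lemma \ref{l:clique} applies. \qed

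\section{Proof of Proposition \ref{p:sp}}\label{s:sp}

For $z \in \R$ and $X \subset \R$, write $zX := \{zx : x \in X\}$. We use three standard facts about non-empty bounded sets $X,Y,U \subset \R$. They are \cite[Lemma 2.6, Section 6.5 and Theorem 2.29]{TV}, applied after rounding the sets to $\rho\Z$.
\begin{itemize}
\item \emph{Ruzsa triangle inequality.} $|X - U|_{\rho}|Y|_{\rho} \lesssim |X - Y|_{\rho}|Y - U|_{\rho}$.
\item \emph{Pl\"unnecke-Ruzsa inequality.} If $|X - U|_{\rho} \leq L|X|_{\rho}$, then for $k$ summands and any signs, $|U \pm \cdots \pm U|_{\rho} \leq C_{k}L^{k}|X|_{\rho}$.
\item \emph{Balog-Szemer\'edi-Gowers theorem.} Let $L \geq 2$ and $|X|_{\rho},|Y|_{\rho} \leq LN$. Suppose that $G \subset X \times Y$ has $|G|_{\rho} \geq N^{2}/L$ and $|\{x - y : (x,y) \in G\}|_{\rho} \leq LN$. Then there are $X' \subset X$ and $Y' \subset Y$ with $|X'|_{\rho},|Y'|_{\rho} \geq L^{-C}N$ and $|X' - Y'|_{\rho} \leq L^{C}N$, where $C$ is absolute.
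\end{itemize}
We also need the following observation, a version of the quadruple count in \cite{GKZ}: if $S - wS$ is small, then $w$ is close to many ratios of differences of $S$.

\begin{lemma}\label{l:ratio}
Let $M \geq 1$, $\tau := (16M^{3})^{-1/\sigma}$, $h \in (0,\tau]$ and $w \in \R$. Let $\nu$ be a probability measure on a finite set $S \subset \R$. Assume that $\nu(I) \leq M|I|^{\sigma}$ for $|I| \geq h$, and that $|S - wS|_{h} \leq Mh^{-\sigma}$. If $\xi_{1},\ldots,\xi_{4}$ are independent with law $\nu$, then with probability at least $h^{\sigma}/(2M)$,
\[ |\xi_{3} - \xi_{4}| \geq \tau \quad \text{and} \quad \Big|\frac{\xi_{1} - \xi_{2}}{\xi_{3} - \xi_{4}} - w\Big| \leq \frac{2h}{\tau}. \]
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, the event $|(\xi_{1} - w\xi_{3}) - (\xi_{2} - w\xi_{4})| \leq 2h$ has probability at least $h^{\sigma}/M$. Given $\xi_{2},\xi_{3},\xi_{4}$, it confines $\xi_{1}$ to an interval of length $4h$. So the part of it on which $|\xi_{3} - \xi_{4}| < \tau$ has probability at most $M(4h)^{\sigma} \cdot M(2\tau)^{\sigma} \leq h^{\sigma}/(2M)$. On the remaining part, divide by $|\xi_{3} - \xi_{4}|$.
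\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sp}]
Put $N := \rho^{-\sigma}$. We may assume that $\rho \leq K^{-C}$ for a large constant $C$. Rounding $A_{1},A_{2}$ and the sets $G_{c}$ to the $\rho$-grid preserves the hypotheses up to factors $\approx 1$. So we may also assume that $A_{j} \subset \rho\Z$, and then $|A_{j}| \lessapprox N$.

\subsection*{Step 1. One set which works for many dilates}
Write $U \asymp V$ if $|U|_{\rho},|V|_{\rho} \gtrapprox N$ and $|U - V|_{\rho} \lessapprox N$. This relation is symmetric, and it can be chained boundedly many times by the Ruzsa triangle inequality. It is preserved on passing to subsets with covering number $\gtrapprox N$, and on dilating both sets by a number $z$ with $|z| \approx 1$.

For each $c \in \spt \gamma$, the Balog-Szemer\'edi-Gowers theorem, applied to $A_{1}$ and $cA_{2}$, gives $X_{c} \subset A_{1}$ and $Y_{c} \subset A_{2}$ of cardinality $\approx N$ with $X_{c} \asymp cY_{c}$. By Cauchy-Schwarz,
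\[ \iint |X_{c} \cap X_{c'}||Y_{c} \cap Y_{c'}| \, d\gamma(c)\,d\gamma(c') \geq \frac{1}{|A_{1}||A_{2}|}\Big(\int |X_{c}||Y_{c}| \, d\gamma(c)\Big)^{2} \gtrapprox N^{2}. \]
Hence there are $c_{0} \in \spt\gamma$ and $\Gamma \subset \spt \gamma$ with $\gamma(\Gamma) \gtrapprox 1$ such that the sets $X := X_{c_{0}}$ and $Y := Y_{c_{0}}$ satisfy $|X \cap X_{c}|,|Y \cap Y_{c}| \gtrapprox N$ for all $c \in \Gamma$. For these $c$,
\[ X \asymp c_{0}Y \asymp X \cap X_{c} \asymp c(Y \cap Y_{c}) \asymp (c/c_{0})X. \]
Let $Z := c_{0}^{-1}\Gamma$. We have shown that $X \asymp X$, and that $X \asymp zX \asymp zz'X$ for all $z,z' \in Z$. The elements of $Z$ have size $\approx 1$. Restricting $\gamma$ to $\Gamma$, normalising and dilating gives a probability measure $\nu$ on $Z$ with $\nu(I) \lessapprox |I|^{\sigma}$ for $|I| \geq \rho$.

\subsection*{Step 2. Sums of products of $Z$ form a $\sigma$-dimensional set}
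Let $W$ be the set of all numbers $w = \sum_{i=1}^{8} \pm z_{i}z_{i}'$ with $z_{i},z_{i}' \in Z$. We claim that
\begin{equation}\label{e:W}
|W \cap I|_{\rho} \lessapprox (|I|/\rho)^{\sigma} \quad \text{for all intervals $I$ with } |I| \geq \rho.
\end{equation}
Given $w \in W$, let $U$ be the union of $X$ and the eight sets $z_{i}z_{i}'X$. Then $|X - U|_{\rho} \lessapprox N \approx |X|_{\rho}$, and $X - wX$ lies in a signed sum of nine copies of $U$. So $|X - wX|_{\rho} \lessapprox N$ by the Pl\"unnecke-Ruzsa inequality.

The uniform measure on $X \subset A_{1}$ gives mass $\lessapprox |J|^{\sigma}$ to intervals $J$ with $|J| \geq \rho$. Apply Lemma \ref{l:ratio} to this measure, with $h = \rho$. For every $w \in W$, the ratio $(\xi_{1} - \xi_{2})/(\xi_{3} - \xi_{4})$ is then within $\lessapprox \rho$ of $w$ with probability $\gtrapprox \rho^{\sigma}$. Summing over a maximal $\rho$-separated subset of $W \cap I$, we see that the ratio falls in an interval of length $\lessapprox |I|$ with probability $\gtrapprox \rho^{\sigma}|W \cap I|_{\rho}$. Given $\xi_{2},\xi_{3},\xi_{4}$, this event confines $\xi_{1}$ to an interval of length $\lessapprox |I|$, so its probability is $\lessapprox |I|^{\sigma}$. This proves \eqref{e:W}.

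\subsection*{Step 3. The ratios of differences of $Z$ are dense}
Let $e,g \in Z - Z$ with $|g| \geq \rho$ and $|e| \leq 2|g|$. For either sign, put
\begin{equation}\label{e:wh}
w := \frac{1}{2}\Big(\frac{e}{g} \pm 1\Big) \quad \text{and} \quad h := \frac{\rho}{2|g|} \gtrapprox \rho.
\end{equation}
The elements of $2g(Z - wZ)$ have the form $gz + gz - ez' \mp gz'$ with $z,z' \in Z$. They lie in $W$, and have size $\lessapprox |g|$. So \eqref{e:W} gives $|Z - wZ|_{h} \lessapprox h^{-\sigma}$. Consequently there is one number $1 \leq M \lessapprox 1$, \emph{independent of $e$ and $g$}, such that $|Z - wZ|_{h} \leq Mh^{-\sigma}$, and $\nu(I) \leq M|I|^{\sigma}$ for $|I| \geq \min\{h,\rho\}$.

Let $\tau := (16M^{3})^{-1/\sigma} \approx 1$. We may assume that $\eta := \rho/\tau^{2} \leq 1$, since otherwise we are done. Consider the finite set
\[ \cR := \{e/g : e,g \in Z - Z, \ |g| \geq \tau\}, \quad \text{and let} \quad \omega := \max_{x \in [-1,1]} \dist(x,\cR). \]
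Since $M\tau^{\sigma} < 1$, the set $Z$ has diameter at least $\tau$. Thus $0 \in \cR$ and $\omega \leq 1$.

Any $x \in [-1,1]$ can be written as $(y \pm 1)/2$ with $y \in [-1,1]$. Choose $e/g \in \cR$ within $\omega$ of $y$, so that $|e| \leq 2|g|$, and define $w,h$ by \eqref{e:wh} with the same sign. Then $|w - x| \leq \omega/2$, and $h \leq \rho/(2\tau) \leq \tau$. Apply Lemma \ref{l:ratio} to $\nu$. With probability $\gtrapprox \rho^{\sigma}$,
\begin{equation}\label{e:final}
\frac{\xi_{1} - \xi_{2}}{\xi_{3} - \xi_{4}} \in \cR \quad \text{and} \quad \Big|\frac{\xi_{1} - \xi_{2}}{\xi_{3} - \xi_{4}} - x\Big| \leq \frac{\omega}{2} + \eta.
\end{equation}
In particular, this event is non-empty for every $x$, so $\omega \leq \omega/2 + \eta$. Therefore $\omega/2 + \eta \leq 2\eta$, and the events \eqref{e:final} are disjoint for the $\gtrsim 1/\eta$ points $x \in 5\eta\Z \cap [-1,1]$. Adding up their probabilities gives
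\[ 1 \gtrapprox \rho^{\sigma}/\eta \approx \rho^{\sigma - 1}. \]
Since $\sigma < 1$, we conclude that $\rho \gtrapprox 1$.
\end{proof}

\end{document}
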